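\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\GQ}{\mathcal G_{\mathcal Q}}
\newcommand{\tGQ}{\tilde{\mathcal G}_{\mathcal Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\title{Mapping class groups of cluster integrable systems\\ in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

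\begin{document}
\maketitle

\begin{abstract}
\noindent
A convex lattice polygon defines a cluster integrable system and a quiver. If the polygon has one interior point, the mapping class group of this quiver, extended by inversion, is the symmetry group of a $q$-Painlev\'e equation. We compute the group for every polygon with two or more interior points. It is a semidirect product of an abelian group of commuting $q$-difference flows and an explicit finite group.

We also prove that the mutation class of the quiver determines such a polygon, up to one explicit move on polygons of width two. The method is to follow theta divisors on the Jacobian of the spectral curve through arbitrary mutations, and then to apply the Torelli theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Each convex lattice polygon $\Delta$ gives rise to a cluster integrable system \cite{GK,FM}. The spectral curves have Newton polygon $\Delta$, and their genus $g$ is the number of interior lattice points. The Poisson bracket of the cluster variables $y_i$ is recorded by a quiver $\cQ$, and the phase space is the hypersurface $q=\prod y_i=1$. Sequences of mutations and permutations that bring $\cQ$ back to itself form the mapping class group $\GQ$, also called the cluster modular group. It acts for all values of $q$. Allowing also the inversion of all variables gives a group $\tGQ$.

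For $g=1$, Bershtein, Gavrylenko and Marshakov \cite[Theorem 3.1]{BGM} found the symmetry group of a $q$-Painlev\'e equation inside $\tGQ$, and they expected equality. Mizuno explained the inclusion through toric models of rational surfaces \cite{Miz1} and has recently proved the equality \cite{Miz2}. His proof uses the fact that the symplectic leaves are surfaces.

For $g\ge2$, to our knowledge, only subgroups of $\GQ$ have been described. The subgroup generated by spider moves of bipartite graphs was predicted in \cite{FM} and computed by George and Inchiostro \cite{GI}. George and Ramassamy \cite{GR} computed, at $q=1$, the larger group in which the geometric $R$-matrices of \cite{ILP} are also allowed. Toda chains and families of Weyl group actions are treated in \cite{BGM2,MOT}. An upper bound is harder to obtain, because a mutation at a face with more than four sides leaves the class of dimer models on a torus.

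Here we determine the whole group for all $g\ge 2$. After a normalization of $\Delta$, which is needed only for polygons of width two, Theorem~\ref{th:main} gives
\[
\GQ\simeq\Lambda\rtimes\overline W,\qquad \tGQ\simeq\Lambda\rtimes(\overline W\times\Z/2).
\]
The abelian group $\Lambda$ has rank $B-3$, where $B$ is the number of boundary lattice points. It acts by $q$-difference flows, which at $q=1$ become translations of the Jacobian. The finite group $\overline W$ comes from symmetries of $\Delta$ and from permutations of the unit segments within each side. So every dynamics that mutations produce from such a quiver has a power which is a deautonomized integrable flow. The same proof decides when two polygons have mutation equivalent quivers, see Theorem~\ref{th:class}.

Our starting point is Fock's formula \cite{Fock}, which attaches a theta divisor to each vertex of $\cQ$. In Sect.~\ref{ss:theta} we show that this picture survives all mutations. We use the description of mutations by blowups and volume forms from \cite{GHK}, written in terms of valuations. In Sect.~\ref{ss:flows} we construct the elements of the group; this part relies on \cite{GK,GI} and follows the idea of \cite{GR}. In Sect.~\ref{s:rigid} we prove that there are no other elements. The appendices contain the bipartite graphs and the facts on spectral curves that we need.

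\section{Newton polygons, quivers and spectral data}

\subsection{Seeds and gradings}

A seed consists of a skew-symmetric integer $n\times n$ matrix $\epsilon$, viewed as a quiver, and variables $y_1,\dots,y_n$ with bracket $\{y_i,y_j\}=\epsilon_{ij}y_iy_j$. Put $[x]_+=\max(x,0)$. The mutation $\mu_k$ changes the signs in the $k$-th row and column of $\epsilon$, sends $y_k$ to $y_k'=y_k^{-1}$, and for $i,j\ne k$ gives
\begin{equation}\label{eq:mut}
y_j'=y_j\bigl(1+y_k^{\sgn\epsilon_{jk}}\bigr)^{\epsilon_{jk}},\qquad
\epsilon'_{ij}=\epsilon_{ij}+[\epsilon_{ik}]_+[\epsilon_{kj}]_+-[\epsilon_{jk}]_+[\epsilon_{ki}]_+ .
\end{equation}
The inversion $\varsigma\colon(\epsilon,y_i)\mapsto(-\epsilon,y_i^{-1})$ commutes with mutations. A sequence of mutations and permutations that returns the quiver $\cQ$ to itself defines a birational Poisson map of $(\C^\times)^n$, and $\GQ$ is the group of these maps. For $\tGQ$ one also allows $\varsigma$, which is anti-Poisson.

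A \emph{grading} is a family $c_1,\dots,c_n$ of elements of an abelian group with $\sum_i\epsilon_{ij}c_i=0$ for all $j$. It is unchanged by $\varsigma$, and $\mu_k$ changes only $c_k$:
\begin{equation}\label{eq:grading}
c_k'=-c_k+\sum\nolimits_i[\epsilon_{ki}]_+c_i .
\end{equation}
The $c_i$ are the degrees of the cluster $\tau$-variables, for which $y_j=\prod_i\tau_i^{\epsilon_{ij}}$. If the $c_i$ are integers, then $\prod y_i^{c_i}$ is a Casimir function, and by \eqref{eq:mut} it equals $\prod (y_i')^{c_i'}$.

\subsection{Polygons and bipartite graphs}\label{ss:polygons}

From now on $\Delta$ is a convex polygon with vertices in $M=\Z^2$ and with $g\ge2$ interior lattice points. Polygons are called equivalent if they are related by $GL(2,\Z)\ltimes\Z^2$. Let $\cZ$ be the set of the $B$ primitive segments of the boundary. A side $\rho$ contains $n_\rho$ of them. A segment $\alpha$ has a counterclockwise vector $[\alpha]\in M$ and a primitive inner normal $u_\alpha\in M^*$. Embed $M$ in $\Z^\cZ$ by $m\mapsto\sum\langle u_\alpha,m\rangle\alpha$. The image lies in the subgroup $\Z_0^\cZ$ of degree zero, and we put
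\[
P=\Z^\cZ/M,\qquad \Lambda=\Z^\cZ_0/M .
\]
The width of $\Delta$ with respect to the linear function $\det(m,\cdot)$ is
\begin{equation}\label{eq:width}
\sum\nolimits_\alpha[\langle u_\alpha,m\rangle]_+\ \ge\ 2\qquad(m\ne0),
\end{equation}
where the inequality holds because $\Delta$ has an interior lattice point.

We call $\Delta$ \emph{hyperelliptic} if its interior lattice points are collinear. We then place them at $(1,0),\dots,(g,0)$. Such a polygon lies between the heights $-1$ and $1$. Otherwise the triangle spanned by $(1,0)$, $(2,0)$ and a more distant vertex would contain an interior lattice point of $\Delta$ off the axis. A generic polynomial with this Newton polygon therefore has the form
\begin{equation}\label{eq:hyper}
f=f_+(\lambda)\,\mu+f_0(\lambda)+f_-(\lambda)\,\mu^{-1}.
\end{equation}
Let $\Delta^{\rm red}$ be the Newton polygon of $f_+f_-\mu+f_0+\mu^{-1}$. It is obtained by transferring the bottom side of $\Delta$ to the top. For other polygons put $\Delta^{\rm red}=\Delta$. A polygon is \emph{reduced} unless it is hyperelliptic with two horizontal sides. In the reduced hyperelliptic case we assume that $f_-$ is a monomial.

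Let $\Gamma$ be a bipartite graph on a torus, with discs as faces and without univalent vertices. A zigzag turns maximally right at black vertices and maximally left at white ones, so each corner of a face carries one zigzag. The graph is \emph{consistent}, or minimal, exactly when the following holds at each vertex \cite{Gul}, \cite[Prop.~4.4]{IU}:
\begin{equation}\label{eq:consistent}
\parbox{0.82\textwidth}{the zigzags in the corners have nonzero homology classes with distinct directions, and these directions have the same cyclic order as the corners.}
\end{equation}
Contraction of a bivalent vertex preserves \eqref{eq:consistent}, since the remaining directions at its two neighbours lie in complementary arcs. The graph has polygon $\Delta$ if its zigzags can be labelled by $\cZ$ so that the zigzag $\alpha$ has class $[\alpha]$. Consistent graphs exist for every polygon \cite[Theorem 2.5]{GK}.

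Given such labels, the discrete Abel map \cite{Fock} assigns elements $\tilde d\in\Z^\cZ$ to the faces and vertices of the universal cover. If $\alpha$ passes through the corner of the face $i$ at the vertex $x$, then
\begin{equation}\label{eq:abel}
\tilde d(x)=\tilde d(i)+\alpha\quad(x\text{ black}),\qquad \tilde d(x)=\tilde d(i)-\alpha\quad(x\text{ white}).
\end{equation}
We require the faces to have degree zero, which fixes $\tilde d$ up to a constant in $\Z_0^\cZ$. Deck translations change $\tilde d$ by the elements of $M$, so the faces of $\Gamma$ receive labels $d(i)\in\Lambda$. A \emph{marked graph} is a consistent graph with polygon $\Delta$, with labelled zigzags and a chosen Abel map.

The vertices of $\cQ$ are the faces of $\Gamma$. Let $\alpha_1,\beta_1,\dots,\alpha_l,\beta_l$ be the zigzags in the corners of a face $j$, read counterclockwise, with the $\alpha$'s at black vertices. The neighbouring faces have the labels
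\[
d(j)+\alpha_t-\beta_t\quad\text{and}\quad d(j)+\alpha_{t+1}-\beta_t,\qquad t\in\Z/l .
\]
We draw arrows from the former to $j$ and from $j$ to the latter, and cancel opposite arrows. Then $c_i=(1,d(i))\in\Z\oplus\Lambda$ is a grading. We denote this graded quiver by $(\cQ,d)$.

\begin{lemma}\label{l:abel}
Distinct faces have distinct labels $d(i)$, no face is its own neighbour, and the differences $d(i)-d(j)$ generate $\Lambda$.
\end{lemma}

\begin{proof}
For the first claim we use a tiling similar to those of \cite{OPS}. Contract the bivalent vertices, and let $\pi\colon\Z^\cZ\to\mathbb R^2$ send $\alpha$ to the unit vector along $[\alpha]$. By \eqref{eq:consistent} and \eqref{eq:abel}, the points $\pi\tilde d(i)$ for the faces around a vertex form a positively oriented convex polygon inscribed in a circle. These polygons glue to a flat metric on the torus, whose cone angles are positive multiples of $2\pi$. By the Gauss--Bonnet formula all of them equal $2\pi$. So the developing map is bijective, and $\tilde d$ is injective on faces. Hence so is $d$.

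Across an edge the label changes by $\alpha-\beta$, where $\alpha\neq\beta$ are the zigzags through the edge. This is nonzero in $\Lambda$ by \eqref{eq:width}. Any two zigzags with linearly independent classes share an edge, so these differences generate $\Z^\cZ_0$.
\end{proof}

\subsection{Spectral data}

Write $x^m=\lambda^{m_1}\mu^{m_2}$. Let $\mathcal B$ be the variety of general curves $f(\lambda,\mu)=0$ with Newton polygon $\Delta$, taken up to rescaling of $\lambda$ and $\mu$. Their \emph{boundary points} $p_\alpha$ are labelled by $\cZ$, in such a way that $\dv x^m=\sum\langle u_\alpha,m\rangle p_\alpha$. These divisors determine the $x^m$ up to constants, so a point of $\mathcal B$ can be viewed as an abstract pointed curve.

Let $\cK=\C(\mathcal B)$, and let $C$ be the generic curve, which is smooth and projective over $\cK$. Put $\omega=\frac{d\lambda}{\lambda}\wedge\frac{d\mu}{\mu}$. The residues of $x^m\omega/f$ for interior $m$ form a basis of holomorphic differentials, and they vanish only at boundary points. So the canonical class $K_C$ comes from $P$. Moreover $C$ is hyperelliptic exactly when $\Delta$ is, since otherwise the interior points contain a unimodular triangle and the canonical map is birational. In the case \eqref{eq:hyper} the hyperelliptic involution is $\iota\colon\mu\mapsto f_-/(f_+\mu)$. The boundary then consists of all points over $\lambda=0,\infty$, and of one of the two points over each nonzero root of $f_+f_-$.

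The following lemma is proved in Appendix~\ref{ap:curves}. A version of (a) for line bundles on the toric surface appears in \cite{GI}.

\begin{lemma}\label{l:curve}
{\rm(a)} The map $P\to\Pic C$, $\alpha\mapsto p_\alpha$, is injective.

{\rm(b)} Let $p\in C(\cK)$ have a positive multiple whose class lies in $P$. Then $p$ is a boundary point, or $C$ is hyperelliptic and $\iota p$ is a boundary point.
\end{lemma}

Let $J=\Pic^{g-1}C$. It is the generic fibre of the space $\mathcal S\to\mathcal B$ of spectral data $(C,(p_\alpha),L)$, where $\deg L=g-1$. For $a\in\Lambda$ put
\[
\Theta_a=\{L\in J: H^0(L(a))\ne0\}.
\]
These are prime divisors. By the theorem of the square, $(1,a)\mapsto[\Theta_a]$ extends to a homomorphism $\Z\oplus\Lambda\to\Pic J$. It is injective by Lemma~\ref{l:curve}(a), because the polarization is principal, and we identify $\Z\oplus\Lambda$ with its image.

Let $\theta$ be the theta function with divisor $\Theta_0$, and let $E$ be the prime form. For a face $j$ of a marked graph put
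\begin{equation}\label{eq:fock}
y_j=-\prod_{t=1}^l\frac{S_j(\alpha_t,\beta_t)}{S_j(\alpha_{t+1},\beta_t)},\qquad
S_j(\alpha,\beta)=\frac{\theta(L+d(j)+p_\alpha-p_\beta)}{E(p_\alpha,p_\beta)} .
\end{equation}
We use the following known results. Parts (a) and (c) are due to Goncharov and Kenyon \cite{GK}. Part (b) is due to Fock \cite{Fock}; see also \cite{BCT,GGK}.

\begin{thm}\label{th:known}
{\rm(a)} The quiver has $n=2g+B-2$ vertices, and $\epsilon$ has rank $2g$.

{\rm(b)} Formula \eqref{eq:fock} defines a birational map from $\mathcal S$ to the torus $\{q=1\}$. The spectral curve of the dimer model with face weights \eqref{eq:fock} is $C$.

{\rm(c)} In the function field $\cF=\cK(J)$ of this torus, the subfield $\cK$ is Poisson commutative. The Poisson centre $\cK_0$ consists of the elements of $\cK$ that do not depend on the interior coefficients of $f$.
\end{thm}

The coefficients of the dimer partition function are Laurent polynomials in the edge weights, and those at the vertices of $\Delta$ are monomials \cite{GK}. A power of any coefficient becomes invariant under rescalings after multiplication by a monomial in three vertex coefficients. Therefore
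\begin{equation}\label{eq:laurent}
\cK\text{ is algebraic over the field generated by }\cK\cap\C[y_1^{\pm1},\dots,y_n^{\pm1}].
\end{equation}

\begin{lemma}\label{l:initial}
The divisors $\Theta_{d(i)}$ are distinct, $\dv y_j=\sum_i\epsilon_{ij}\Theta_{d(i)}$ on $J$, and $y_j=-1$ on $\Theta_{d(j)}$. The quiver has no isolated vertices. Every grading with values in $\mathbb Q$ has the form $\ell(c_i)$ for a homomorphism $\ell\colon\Z\oplus\Lambda\to\mathbb Q$.
\end{lemma}

\begin{proof}
The first two claims follow from Lemma~\ref{l:abel} and \eqref{eq:fock}. By Fay's identity \cite{Fay}, if $\theta(e)=0$ then $\theta(e+x-x')/E(x,x')$ is a function of $x$ times a function of $x'$. At a general point of $\Theta_{d(j)}$ no factor in \eqref{eq:fock} vanishes, by Lemma~\ref{l:abel}. So the factors cancel and $y_j=-1$. For an isolated vertex $j$ this would give $y_j=-1$ on all of $J$, contrary to Theorem~\ref{th:known}(b). Finally, the $c_i$ generate a group of rank $B-2$, and $\dim\ker\epsilon=B-2$.
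\end{proof}

The last two properties in this lemma are preserved by mutations.

\section{Cluster mutations and $q$-difference flows}

\subsection{The mapping class group}

Let $\Aut\Delta\subset GL(2,\Z)\ltimes\Z^2$ be the stabilizer of $\Delta$, and put
\[
W=\Bigl(\prod\nolimits_\rho S_{n_\rho}\Bigr)\rtimes\Aut\Delta .
\]
This group acts on $\cZ$, with $S_{n_\rho}$ permuting the segments of the side $\rho$. We write $\det w$ for the determinant of the image of $w$ in $GL(2,\Z)$. A polygon is determined up to translation by its inner normals, counted with multiplicities. Hence a bijection $\cZ\to\cZ'$ that takes $M$ to $M'$ gives an equivalence of two polygons, and $W$ is the group of all permutations of $\cZ$ that preserve $M$.

A hyperelliptic polygon without horizontal sides has a reflection that fixes its interior points. It induces the hyperelliptic involution, and we denote it by $\iota$ as well. In this case put $\overline W=W/\langle\iota\rangle$. In all other cases put $\overline W=W$.

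Three kinds of transformations act on the spectral data:
\[
T_a\colon L\mapsto L(-a)\ \ (a\in\Lambda),\qquad \sigma\colon L\mapsto K_C\otimes L^{-1},\qquad
w\colon (p_\alpha)\mapsto(p_{w^{-1}\alpha})\ \ (w\in W).
\]
They take $\Theta_b$ to $\Theta_{b+a}$, $\Theta_{-b}$ and $\Theta_{wb}$ respectively. Fix a marked graph with graded quiver $(\cQ,d)$. By Theorem~\ref{th:known}(b) these transformations generate a group $\mathcal A$ of birational maps of $\{q=1\}$.

\begin{thm}\label{th:main}
Let $\Delta$ be a reduced polygon with $g\ge2$. Then $\tGQ$ preserves the hypersurface $q=1$, and restriction to it is an isomorphism $\tGQ\to\mathcal A$. Explicitly,
\[
\GQ\simeq\Lambda\rtimes\overline W,\qquad\tGQ\simeq\Lambda\rtimes(\overline W\times\Z/2),
\]
where $w$ acts on $\Lambda$ by $(\det w)\,w$, and $\Z/2$ acts by $-1$. The group $\GQ$ preserves $q$. On the Casimir functions $Z_\ell=\prod_iy_i^{\ell(d(i))}$, $\ell\in{\rm Hom}(\Lambda,\Z)$, the element $a\in\Lambda$ acts by
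\begin{equation}\label{eq:qshift}
Z_\ell\mapsto q^{\ell(a)}Z_\ell .
\end{equation}
\end{thm}

\begin{thm}\label{th:class}
Let $\Delta$ and $\Delta'$ have at least two interior points. Their quivers are mutation equivalent if and only if $\Delta^{\rm red}$ and $(\Delta')^{\rm red}$ are equivalent.
\end{thm}

In particular, the group of an arbitrary polygon with $g\geq 2$ is that of $\Delta^{\rm red}$. The proofs occupy the rest of this section and Sect.~\ref{s:rigid}.

\begin{Remark}
By \eqref{eq:qshift}, the group $\Lambda$ is a system of commuting $q$-difference equations of order $2g$ with $B-3$ independent times. The spider move subgroup has rank equal to the number of sides minus three \cite{GI}. So it has finite index in $\GQ$ exactly when all sides of $\Delta$ are primitive.
\end{Remark}

\paragraph{Toda chains.} Take the vertices $(0,0)$, $(0,-1)$, $(N,0)$, $(N+k,1)$ with $N\ge3$ and $0\le k<N$. Then $\GQ\simeq\Z\oplus\Z/\gcd(N,k)$ for $k>0$, and $\GQ\simeq(\Z\oplus\Z/N)\rtimes\Z/2$ for $k=0$.

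\paragraph{Rectangles of height two.} The $N\times2$ rectangle with $N\ge3$ reduces to a triangle with sides of lengths $2N,2,2$. So $\overline W=(S_{2N}\times S_2\times S_2)\rtimes\Z/2$, and the affine Weyl group of type $(A_{2N-1}+A_1+A_1)^{(1)}$ has finite index in $\GQ$.

\paragraph{Triangles.} For plane curves of degree $N\ge4$, the rank of $\Lambda$ is $3N-3$ and $\overline W=S_N^3\rtimes S_3$. For the triangle with vertices $(1,0)$, $(3,1)$, $(0,3)$ the whole group is finite: $\GQ\simeq\Z/7\rtimes\Z/3$.

\subsection{Mutations of theta divisors}\label{ss:theta}

Here and in Sect.~\ref{ss:flows} the polygon need not be reduced. From now on a seed is one obtained from the seed of the fixed marked graph by mutations, permutations and $\varsigma$. It carries the transported grading
\[
c_i=(r_i,a_i)\in\Z\oplus\Lambda .
\]
The vector $(r_i)$ is primitive and $\prod y_i^{r_i}=q^{\pm1}$. Thus $q=1$ defines a torus $\mathcal X_s$ in the chart of each seed $s$. Mutations restrict to birational maps between these tori, so they all have the function field $\cF$.

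Up to a monomial change of variables, $\mu_k$ translates each point along a one-parameter subgroup that fixes $y_k$, by an amount depending only on $y_k$. Hence the invariant volume forms of all the $\mathcal X_s$ agree up to sign. Call this form $\Omega$. For a divisorial valuation $v$ of $\cF$ put $A(v)=1+\ord_v\Omega$. We need two facts.

First, suppose that $v(y_j)=0$ for all variables of $s$. Then $v$ has a centre on the smooth variety $\mathcal X_s$. So $A(v)\ge1$, with equality exactly when $v$ is a prime divisor of $\mathcal X_s$.

Second, let $\chi_1,\dots,\chi_t$ be multiplicatively independent characters of $\mathcal X_s$, and suppose that $v(\chi_i-\kappa_i)>0$ for some $\kappa_i\in\C^\times$. Then
\begin{equation}\label{eq:ineq}
A(v)\ge\sum\nolimits_i v(\chi_i-\kappa_i).
\end{equation}
Indeed, up to a constant, $\Omega$ is $\prod(\chi_i-\kappa_i)/\chi_i$ times a wedge product of logarithmic differentials, and such a product has at most a simple pole. If at least three of the $r_i$ are nonzero, then any two of the $y_i$ are independent, and \eqref{eq:ineq} applies to them.

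Let $\nu\in\Z^n$ be zero or a basis vector $e_k$. We say that $v$ has \emph{type} $\nu$ in $s$ if
\[
A(v)=1,\qquad v(y_j)=\sum\nolimits_i\nu_i\epsilon_{ij}\ \text{ for all }j,\qquad v(1+y_k)>0\ \text{ if }\nu=e_k .
\]
The type is not affected by $\varsigma$. If three of the $r_i$ are nonzero, it is unique, by \eqref{eq:ineq} and the absence of isolated vertices.

\begin{lemma}\label{l:type}
Suppose that all $r_i>0$ in $s$ and that $v$ has type $\nu$ in $s$. Then $v$ has type $\nu'$ in $\mu_ks$, where $\nu_i'=\nu_i$ for $i\ne k$ and
\begin{equation}\label{eq:type}
\nu_k+\nu_k'=v(1+y_k)+\sum\nolimits_i[\epsilon_{ki}]_+\nu_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be $0$ or $e_k$. Then $v(y_k)=0$. By \eqref{eq:ineq}, $v(1+y_k)$ is $0$ or $1$, and it is $1$ if $\nu=e_k$. So \eqref{eq:type} gives $\nu'\in\{0,e_k\}$. We have $v(y'_j)=\nu_k\epsilon_{kj}+\epsilon_{jk}(\nu_k+\nu_k')=\nu_k'\epsilon'_{kj}$ and $v(1+y_k')=v(1+y_k)$, as required.

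Let $\nu=e_i$ with $i\ne k$. Then $v(y_k)=\epsilon_{ik}$, so
\[
v(1+y_k)=-[\epsilon_{ki}]_+,\qquad v(1+y_k^{-1})=-[\epsilon_{ik}]_+ .
\]
For $\epsilon_{ik}=0$ this uses \eqref{eq:ineq}, applied to $y_i$ and $y_k$. Hence \eqref{eq:type} gives $\nu'=e_i$, and \eqref{eq:mut} gives $v(y_j')=\epsilon'_{ij}$. The ratio $y_i'/y_i$ takes the value $1$ at $v$, so $v(1+y_i')>0$.
\end{proof}

\begin{prop}\label{p:theta}
In every seed all $r_i$ are positive, and each prime divisor of $J$ has a type. The sum $D_i$ of the prime divisors of type $e_i$ has class $c_i$ in $\Pic J$.
\end{prop}

\begin{proof}
We begin with the initial seed. Write $\Omega$ as a function $\phi$ times the wedge product of an invariant volume form on $J$ and a rational volume form on $\mathcal B$. Then $v(\phi)=A(v)-1$ for each prime divisor $v$ of $J$. For $v=\Theta_{d(j)}$ we have $A(v)\ge1$ by Lemma~\ref{l:initial} and \eqref{eq:ineq}. For any other $v$ all the $y_j$ are units, and again $A(v)\ge1$. So $\phi$ has no poles on the projective variety $J$, and $A(v)=1$ for all $v$. By Lemma~\ref{l:initial} the statement holds with $D_i=\Theta_{d(i)}$.

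Suppose that it holds in $s$, and let $s'=\mu_ks$. By Lemma~\ref{l:type} all prime divisors of $J$ have a type in $s'$, and
\[
D_k+D_k'=\dv(1+y_k)+\sum\nolimits_i[\epsilon_{ki}]_+D_i .
\]
Comparison with \eqref{eq:grading} shows that $D_k'$ has class $c_k'$. Since $D_k'$ is effective and $\Theta_0$ is ample, $r_k'\ge0$.

Assume that $r_k'=0$. Then $D_k'=0$, and so $c_k'=0$. By Lemma~\ref{l:initial} every vector in $\ker\epsilon'$ has zero $k$-th coordinate. Hence $\sum_j\epsilon'_{ij}m_j=N\delta_{ik}$ for some integers $m_j$ and $N>0$. The monomial $Y=\prod(y'_j)^{m_j}$ has divisor $ND_k'=0$ on $J$, so $Y\in\cK$. The Hamiltonian flow of $\log Y$ rescales $y_k'$ and fixes the other $y_j'$. It is a nontrivial action of $\C^\times$ on $\mathcal X_{s'}$, and it fixes $\cK$ by Theorem~\ref{th:known}(c). Its general orbits are therefore rational curves in Jacobians, which is impossible.
\end{proof}

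Suppose that all $r_i=1$ in some seed. Then $D_i=\Theta_{a_i}$, since this is the only effective divisor in its class. Thus
\begin{equation}\label{eq:determined}
\dv y_j=\sum\nolimits_i\epsilon_{ij}\Theta_{a_i},\qquad y_j=-1\ \text{ on }\Theta_{a_j}.
\end{equation}
These conditions determine $y_j\in\cF$. So at $q=1$ such a seed is determined by its graded quiver.

\subsection{Construction of the flows}\label{ss:flows}

We need the reflection attached to an oriented cycle \cite{GS,ILP,MOT}, and include the short proof.

\begin{lemma}\label{l:cycle}
Let $N\ge2$. Suppose that for $N$ vertices of a quiver, indexed by $j\in\Z/N$, we have $\prod_i\tau_i^{\epsilon_{ij}}=X_j/X_{j-1}$. Here $X_j=m_j/(\tau_j\tau_{j+1})$, and the $m_j$ are monomials in the other $\tau$-variables with no factor common to all of them. Then some sequence of mutations and permutations preserves the quiver, multiplies these $N$ variables by $X=\sum X_j$, and fixes the others.
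\end{lemma}

\begin{proof}
For $N=2$ take $(1,2)\circ\mu_1\circ\mu_2$; the arrows created by the two mutations cancel. For $N>2$ mutate at $j$. Since
\[
X_{j-1}+X_j=\frac{\tau_j'\gcd(m_{j-1},m_j)}{\tau_{j-1}\tau_{j+1}},
\]
formula \eqref{eq:mut} shows that the other $N-1$ vertices satisfy the hypothesis, with the same sum $X$. Apply the induction hypothesis and mutate at $j$ again. This multiplies $\tau_j$ by $X$ as well.
\end{proof}

\begin{prop}\label{p:marked}
The graded quivers of any two marked graphs with polygon $\Delta$ are related by mutations and permutations.
\end{prop}

\begin{proof}
\emph{Local moves.} Contraction of a bivalent vertex does not change the graded quiver. A spider move at a quadrilateral face $k$ reverses the four arrows at $k$ and adds their four compositions. It changes $d(k)$ by $\alpha_1-\beta_1+\alpha_2-\beta_2$. This is the mutation of the graded quiver, provided that no two of the four arrows cancel. A cancellation would give $r_k'\le0$ in \eqref{eq:grading}, contrary to Proposition~\ref{p:theta}.

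\emph{Markings.} The lifts of the zigzags of a side $\rho$ are disjoint and cut the plane into strips. The part $\tilde d_\rho(i)$ of $\tilde d(i)$ supported on $\rho$ depends only on the strip that contains the face $i$. The integers $h_\rho(i)=\deg\tilde d_\rho(i)$ number these strips consecutively, and $\sum_\rho h_\rho=0$. Write $\tilde d_\rho(i)=b_\rho(h_\rho(i))$. Then $b_\rho$ is a \emph{staircase}: $\deg b_\rho(t)=t$, and the steps $b_\rho(t+1)-b_\rho(t)$ run through the $n_\rho$ segments of $\rho$ in some cyclic order. So a marking of $\Gamma$ amounts to a numbering $h$ with $\sum h_\rho=0$ together with one staircase for each side.

Local moves transport $h$ and keep the staircases. By \cite[Theorem 2.5]{GK}, any two consistent graphs with polygon $\Delta$ are related by local moves and isotopies. By the main theorem of \cite{GI}, for any integers $k_\rho$ with zero sum, some such sequence from $\Gamma$ to itself shifts the lifted zigzags of each side $\rho$ by $k_\rho$ places. This holds up to a deck translation, which does not affect $d$. Thus we can pass from any pair $(\Gamma,h)$ to any other, and it remains to change the staircases.

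\emph{Staircases.} For $n_\rho=1$ there is only one staircase. For $n_\rho\ge2$ the staircases correspond to the alcoves of type $A^{(1)}_{n_\rho-1}$. So any two are connected by the simple reflections
\begin{equation}\label{eq:flip}
b_\rho(t)\mapsto b_\rho(t-1)+b_\rho(t+1)-b_\rho(t),\qquad t\equiv t_0 \pmod{n_\rho}.
\end{equation}
By Lemma~\ref{l:graphs}(a) we may choose $(\Gamma,h)$ so that the strip $t_0$ is a closed chain of $N\ge2$ hexagons $j\in\Z/N$ with trivalent vertices. Let $j^\bullet$ and $j^\circ$ be the third faces at the black and white ends of the edge between $j$ and $j+1$. They lie in the neighbouring strips. Numbering the hexagons along the arrows, we have $\prod_i\tau_i^{\epsilon_{ij}}=X_j/X_{j-1}$ with $m_j=\tau_{j^\bullet}\tau_{j^\circ}$.

If the $m_j$ had a common factor, we could cancel it and apply Lemma~\ref{l:cycle}. The resulting seed would have $r_j\le0$, which is impossible. So the lemma applies to the $m_j$ themselves. Let $\alpha$ and $\alpha'$ be the zigzags bounding the chain, on the side of the $j^\bullet$ and the $j^\circ$ respectively. By \eqref{eq:abel} the degree of $X$ is
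\[
\bigl(0,\ d(j^\bullet)+d(j^\circ)-d(j)-d(j+1)\bigr)=(0,\alpha'-\alpha).
\]
Also $b_\rho(t_0-1)=b_\rho(t_0)-\alpha$ and $b_\rho(t_0+1)=b_\rho(t_0)+\alpha'$. So the transformation of Lemma~\ref{l:cycle} realizes \eqref{eq:flip}.
\end{proof}

\begin{prop}\label{p:exist}
Each $\gamma=T_aw\sigma^e\in\mathcal A$ is the restriction of an element of $\tGQ$. This element lies in $\GQ$ if and only if $\det w=(-1)^e$. For $\gamma=T_a$ it satisfies \eqref{eq:qshift}.
\end{prop}

\begin{proof}
The graded quivers of marked graphs are permuted by the operations
\[
(\cQ,d)\mapsto(\cQ,d+a),\qquad(\cQ,d)\mapsto(-\cQ,-d),\qquad(\cQ,d)\mapsto((\det w)\cQ,wd),
\]
where $-\cQ$ is the opposite quiver. The first is a change of the Abel map. For the second, exchange the colours and rotate the torus by $180^\circ$. For the third, apply the linear part of $w$ to the torus and relabel the zigzags; a map that reverses orientation reverses both the arrows and the directions of the zigzags.

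Let $\gamma$ act on $\Lambda$ by $b\mapsto a+(-1)^ewb$. By Proposition~\ref{p:marked}, mutations and permutations lead to a seed with graded quiver $(\pm\cQ,\gamma^{-1}d)$, where the sign is $(-1)^e\det w$. If the sign is negative, apply $\varsigma$. The resulting variables $y'_j$ and the functions $\gamma^*y_j$ satisfy the same conditions \eqref{eq:determined}, so they agree at $q=1$. For $\gamma=T_a$ we have $Z_\ell=\prod(y_i')^{\ell(d(i)-a)}$ and $q=\prod y_i'$, which gives \eqref{eq:qshift}.
\end{proof}

\section{Rigidity}\label{s:rigid}

\subsection{Recovering the integrable system}

Let $s'$ be a seed whose quiver is that of a marked graph $\Gamma'$, with polygon $\Delta'$. Mutations preserve the rank of $\epsilon$, so $\Delta'$ also has $g$ interior points. The objects attached to $\Gamma'$ will carry a prime. We keep the notation $(r_i,a_i)$ for the grading of $s'$ transported from $\Gamma$.

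\begin{prop}\label{p:fibration}
All $r_i$ equal $1$, so $\mathcal X_{s'}$ is the phase space of $\Gamma'$ and $\cF=\cK'(J')$. Moreover $\cK'=\cK$, and the resulting birational map $J\to J'$ is an isomorphism that takes $\Theta_{a_i}$ to $\Theta'_{d'(i)}$.
\end{prop}

\begin{proof}
The constant grading $1$ of $s'$ is transported to $\ell(c_i)$ in every seed, for some fixed $\ell\colon\Z\oplus\Lambda\to\mathbb Q$. By Proposition~\ref{p:theta} for $\Gamma'$, these numbers are always positive. By Proposition~\ref{p:marked} they include $\ell(1,d(i)+a)$ for all $a\in\Lambda$. Hence $\ell$ vanishes on $\Lambda$, and all the $r_i$ in $s'$ are equal. They are positive and coprime, so $r_i=1$.

A valuation of type $e_k$ in $s'$ has type $0$ in $\mu_ks'$. It is therefore a component of the hypersurface $y'_k=-1$ in $\mathcal X_{\mu_ks'}$. This hypersurface is irreducible: the relation $q=1$ can be solved for another variable, so $y_k'$ is a primitive character. Thus there is only one such valuation, and $\Theta_{a_k}=\Theta'_{d'(k)}$ as valuations of $\cF$.

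Let $H\in\cK'$ be a nonzero Laurent polynomial in the $y_i'$, and let $v$ be a prime divisor of $J$. If $v$ has type $0$ in $s'$, then $v(H)\ge0$. Otherwise $v$ is a divisor of $J'$, so $v(H)=0$. Hence $H$ is regular on $J$, and $H\in\cK$. Since $\cK$ is algebraically closed in $\cF$, property \eqref{eq:laurent} gives $\cK'\subset\cK$. By symmetry the two fields are equal. Finally, a birational map of abelian varieties is an isomorphism.
\end{proof}

\subsection{Recovering the polygon}

We use the Torelli theorem in its precise form \cite[Theorem 12.1]{Milne}. Let $C$ and $C'$ be curves of genus $g\ge2$ with rational points, over a field of characteristic zero. Then every isomorphism $\Pic^{g-1}C\to\Pic^{g-1}C'$ that takes $\Theta_0$ to $\Theta_0'$ equals $\psi_*$ or $\psi_*\sigma$, for some isomorphism $\psi\colon C\to C'$. So the map of Proposition~\ref{p:fibration} has the form
\begin{equation}\label{eq:torelli}
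T_{d'(1)}\circ\psi_*\circ\sigma^e\circ T_{-a_1},\qquad e\in\{0,1\}.
\end{equation}
In the hyperelliptic case $\iota_*=\sigma$, so we may replace $\psi$ by $\psi\iota$ if we also change $e$.

\begin{prop}\label{p:boundary}
If $\Delta$ and $\Delta'$ are reduced, then $\psi$ can be chosen to map the boundary of $C$ onto the boundary of $C'$.
\end{prop}

\begin{proof}
Identify $C'$ with $C$ by $\psi$. By Proposition~\ref{p:fibration}, $d'(i)-d'(1)=\pm(a_i-a_1)$ in $\Pic C$. So $\Lambda'\subset\Lambda$ by Lemma~\ref{l:abel}. If $p'$ is a boundary point of $C'$, then $(2g-2)p'-K_C\in\Lambda'$, and therefore $(2g-2)p'\in P$. Thus Lemma~\ref{l:curve}(b) applies to $p'$. The same holds with the roles of the two curves exchanged. This finishes the proof if $C$ is not hyperelliptic.

Let $C$ be hyperelliptic. Then the two boundaries have the same image
\[
\Sigma=\{0,\infty,\lambda_1,\dots,\lambda_t\}
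\]
in $C/\iota=\mathbb P^1$, where the $\lambda_j$ are the nonzero roots of $f_+$. If $t=0$, each boundary is the full preimage of $\Sigma$. So let $t>0$.

By Lemma~\ref{l:curve}(a), a function $\phi$ with divisor supported over $\Sigma$ is a constant times a product of powers of $\lambda$, $\mu$ and the $\lambda-\lambda_j$. The ratios $\phi/\iota^*\phi$ therefore form an infinite cyclic group, generated by $\xi=\mu/\iota^*\mu$. The same group is generated by $\xi'$. Replacing $\psi$ by $\psi\iota$ if necessary, we get $\xi'=\xi$. In particular the function
\[
U=2+\xi+\xi^{-1}=\frac{f_0^2}{f_+f_-}
\]
on $\mathbb P^1$ is the same for both polygons.

Rescale $\lambda$ so that $\lambda_1=1$. Then all $\lambda_j$ lie in the Poisson centre $\cK_0$. Normalize $\lambda'$ in the same way. Since $\Sigma$ has at least three points, $\lambda$ and $\lambda'$ are related by a M\"obius transformation over $\cK_0$. At each $\lambda_j$ the function $U$ has a pole. Its leading coefficient depends on the interior coefficients of $f$, so it is not in $\cK_0$.

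Now consider $\lambda=0$. If $(0,0)\in\Delta$, the leading coefficient of $U$ there involves only boundary coefficients, and lies in $\cK_0$. If $(0,0)\notin\Delta$, a side of $\Delta$ crosses the axis at $(\frac12,0)$. Then $f_0$ and $f_+f_-$ both have simple zeros at $0$, and $U$ has no pole. The same holds at $\infty$. Thus $U$ and $\cK_0$ single out the subset $\{0,\infty\}$ of $\Sigma$, and $\lambda'$ is a constant times $\lambda^{\pm1}$.

Since $\xi'=\xi$, the ratio $\mu'/\mu$ is a function $R(\lambda)$. Taking norms gives $f'_-/f'_+=R^2f_-/f_+$. Here $f_-$ and $f'_-$ are monomials, while $f_+$ and $f_+'$ have the same simple zeros outside $\{0,\infty\}$. So $R$ is a monomial. Hence $(\lambda',\mu')$ and $(\lambda,\mu)$ are related by a monomial substitution, and the boundaries coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
By Proposition~\ref{p:marked} the mutation class of the quiver depends only on the polygon. The operations in the proof of Proposition~\ref{p:exist} show that this class contains $-\cQ$, and that it is the same for equivalent polygons. By Lemma~\ref{l:graphs}(b) it is the same for $\Delta$ and $\Delta^{\rm red}$.

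Conversely, let two reduced polygons have mutation equivalent quivers. Proposition~\ref{p:boundary} gives a bijection $\cZ\to\cZ'$. It takes $M$ to $M'$, because by Lemma~\ref{l:curve}(a) these are the groups of principal divisors supported on the boundary. So the polygons are equivalent.
\end{proof}

\subsection{Deautonomization}

It remains to show that no information is lost at $q=1$.

\begin{prop}\label{p:faithful}
An element of $\tGQ$ that acts trivially on $\{q=1\}$ is trivial.
\end{prop}

\begin{proof}
The bracket on $\{q=1\}$ is nonzero, so the element lies in $\GQ$. Let $s'$ be the corresponding seed, with variables $y_j'$, and let $F_1,\dots,F_n$ be its $F$-polynomials. We recall their properties \cite[Props.~3.13 and 5.1]{FZ}. They are polynomials in the initial variables, equal to $1$ in the initial seed. Up to monomials in the initial variables, the $j$-th variable of any seed is $\prod_iF_i^{\epsilon_{ij}}$. With the same proviso, a mutation of any seed gives
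\[
F_kF'_k=(1+y_k)\prod\nolimits_iF_i^{[\epsilon_{ki}]_+},
\]
where $y_k$ is the variable of that seed. The coefficients of the $F_i$ are nonnegative \cite{LS}.

Let $v$ be a prime divisor of the initial torus $\{q=1\}$. The numbers $v(F_i)$ obey the recursion \eqref{eq:type}, so they form the type of $v$ in $s'$. This type is zero, because $v(y_j')=v(y_j)=0$ for all $j$. Hence each $F_i$ restricts to a constant multiple of a monomial on $\{q=1\}$. No cancellation is possible, so $F_i$ is a monomial times a polynomial in $q$.

The inequality \eqref{eq:ineq} and Lemma~\ref{l:type} hold with the same proofs for the full $n$-dimensional tori. Take the divisor $q=\kappa$, where $\kappa\in\C^\times$. It cannot have type $e_k$ in $s'$, by \eqref{eq:ineq} for the characters $q$ and $y_k'$. So no $F_i$ vanishes on it, and each $F_i$ has a single term. It follows that $y_j'=y_jq^{m_j}$ for some integers $m_j$.

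Finally, take the divisor $y_j=-1$ in the chart obtained from the initial one by $\mu_j$. It has type $e_j$ in the initial seed. Not all the $y_i'$ are units along it, so it has some type $e_k$ in $s'$. By \eqref{eq:ineq} the characters $y_j$ and $y_kq^{m_k}$ are dependent. Since $n\ge3$, this forces $m_k=0$ and $k=j$. Thus $y_j'=y_j$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\varphi\in\tGQ$. Apply the results above to the seed with variables $\varphi^*y_j$, taking $\Gamma'=\Gamma$. Proposition~\ref{p:fibration} gives $\varphi^*q=q^{\pm1}$, with the plus sign on $\GQ$. The primed spectral data of a point of $\{q=1\}$ are the spectral data of its image under $\varphi$. By Proposition~\ref{p:boundary} and Lemma~\ref{l:curve}(a), the isomorphism $\psi$ induces a permutation of $\cZ$ that preserves $M$, that is, an element of $W$. So \eqref{eq:torelli} says that $\varphi$ restricts to an element of $\mathcal A$. The restriction map is surjective by Proposition~\ref{p:exist} and injective by Proposition~\ref{p:faithful}.

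The group $\mathcal A$ is a quotient of $\Lambda\rtimes(W\times\langle\sigma\rangle)$. Suppose that $T_aw\sigma^e$ acts trivially. Then $w$ is induced by an automorphism of $C$ that acts on $\Pic^0C$ as $(-1)^e$. For $e=0$ this automorphism is the identity, so $w=1$ and $a=0$. For $e=1$ it is the hyperelliptic involution. The latter preserves the boundary exactly when $\Delta$ has no horizontal sides, and in that case $\iota\sigma$ does act trivially. So the kernel is $\langle\iota\sigma\rangle$ in that case, and trivial otherwise. Now embed $W$ in $W\times\langle\sigma\rangle$ by $w\mapsto w\sigma^e$ with $(-1)^e=\det w$. Proposition~\ref{p:exist} then gives the two semidirect products and formula \eqref{eq:qshift}.
\end{proof}

\section{Discussion}

\begin{itemize}
\item For $g=0$ the matrix $\epsilon$ vanishes, and $\GQ$ consists of permutations and inversions of the individual variables. Together with \cite{BGM,Miz2} for $g=1$, Theorems~\ref{th:main} and~\ref{th:class} therefore describe the group for all convex lattice polygons. The assumption $g\ge2$ is needed in Theorem~\ref{th:main}: for plane cubics the finite Weyl group is $W(E_6)$, which is larger than $S_3^3\rtimes S_3$.

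\item In \cite[Remark 3.1]{BGM} the expected equality of groups is derived from the conjecture that all cluster charts together add no divisors to the Painlev\'e surface. There is an autonomous analogue for $g\ge2$. A divisor $v$ of any $\mathcal X_s$ that dominates $\mathcal B$ has $A(v)=1$, so it is a divisor of $J$. Conversely, by Proposition~\ref{p:theta} every divisor of $J$ appears in the initial chart or in an adjacent one.

\item We have not identified the flows \eqref{eq:qshift} with isomonodromic deformations, as suggested in \cite{BGM}. Nor have we treated the Hamiltonian reductions of \cite{BGMS}. Our method would require an analogue of \eqref{eq:fock} for them.
\end{itemize}

\appendix

\section{Bipartite graphs with short zigzags}\label{ap:graphs}

The graphs below are variants of the wire graphs of \cite{FM}. The move in part (b) is the mutation at a zigzag of length four, see \cite{HN,CS,BGMS}.

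\begin{lemma}\label{l:graphs}
{\rm(a)} If $n_\rho\ge2$, then in some consistent graph with polygon $\Delta$ two neighbouring zigzags of $\rho$ bound a closed chain of at least two hexagons with trivalent vertices.

{\rm(b)} Let $\Delta$ be hyperelliptic with a bottom side. Let $\Delta_1$ be obtained by applying the shear $(x,y)\mapsto(x+y,y)$ to the right part of the boundary, so that the bottom side loses one segment and the top gains one. Then some consistent graphs with polygons $\Delta$ and $\Delta_1$ have the same quiver.
\end{lemma}

Repeating the move in (b) leads to a polygon equivalent to $\Delta^{\rm red}$.

\begin{proof}
Choose coordinates in which the given side is at the bottom, and let $N\ge2$ be the height of $\Delta$. Let $n_\pm$ be the number of segments with vector $(\pm1,0)$. The other vectors are ascending or descending. Their sums are $(x_\uparrow,N)$ and $(x_\downarrow,-N)$, where $x_\uparrow+x_\downarrow+n_+-n_-=0$.

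Draw $N$ equally spaced vertical wires on the cylinder $(\mathbb R/\Z)\times[0,1]$. Each wire carries one ascending and one descending strand of zigzags. We insert pieces of three kinds at different heights, and add bivalent vertices on the wires where the colouring requires them.
\begin{itemize}
\item A \emph{bridge} is an edge between neighbouring wires. If its left end is black, it exchanges their ascending strands. If its right end is black, it exchanges their descending strands.
\item A \emph{ring} is a horizontal cycle with $2N$ equally spaced vertices of alternating colours. In a positive ring the lower wires end at the white vertices and the upper wires start at the black ones. Such a ring is a zigzag of class $(1,0)$. It displaces by $-\frac1{2N}$ each strand that passes through it, in either direction. In a negative ring the colours and both signs are opposite.
\item A \emph{twist} rotates all wires by some amount $\vartheta$. It displaces ascending strands by $\vartheta$ and descending strands by $-\vartheta$.
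\end{itemize}

Represent the ascending vectors by closed geodesics in general position on a flat torus. Read from bottom to top, they give a sequence of exchanges of neighbouring strands, followed by a rotation by $x_\uparrow/N$. Insert the corresponding bridges. Above them do the same for the descending vectors. Then insert $n_+$ positive rings, $n_-$ negative rings, and a twist with $N\vartheta=x_\uparrow+\frac12(n_+-n_-)$. The rings and the twist together displace each ascending strand by $x_\uparrow/N$ and each descending strand by $x_\downarrow/N$. So the cylinder closes up to a torus, and the zigzags have the required classes. The faces are discs because there is at least one ring.

We check \eqref{eq:consistent}, reading corners counterclockwise. At either end of a bridge with black left end we meet the ascending strand that moves right, the ascending strand that moves left, and a descending strand. This is the order of their directions, since the first two cross as geodesics do. At a vertex of a positive ring we meet the ring, an ascending strand and a descending strand, which is again the correct order. The remaining cases follow by rotation through $180^\circ$. So the graph is consistent. Two consecutive positive rings bound a chain of $N$ hexagons, which proves (a).

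In (b) we have $N=2$. Replace one positive ring by a negative ring followed by a twist by $\frac12$. The displacement of each ascending strand grows by $1$, and that of each descending strand is unchanged. So the ascending classes are sheared, which preserves their order. We get a consistent graph with polygon $\Delta_1$.

To compare the quivers, note that $\epsilon$ is half the sum of the oriented cycles of faces around all vertices of the graph. Let $i_1,i_2$ be the faces above the ring and $j_1,j_2$ those below it. In the contribution of the four vertices of the ring, the half-arrows between $i_1$ and $i_2$ cancel, and so do those between $j_1$ and $j_2$. What remains is a cycle $i_1\to j_1\to i_2\to j_2\to i_1$. Exchanging the colours reverses this cycle. The twist exchanges $i_1$ and $i_2$, which reverses it again. The contributions of the other vertices do not change.
\end{proof}

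\section{Points on the generic spectral curve}\label{ap:curves}

Here we prove Lemma~\ref{l:curve}. Fix very general boundary coefficients of $f$. The numbers $z_\alpha=x^{[\alpha]}(p_\alpha)$ then satisfy $\prod z_\alpha=\pm1$ and no multiplicative relation independent of this one. Let $V\simeq\C^g$ be the space of polynomials with these boundary coefficients. All its curves meet the toric boundary transversally at the same points $p_\alpha$. It suffices to prove the lemma for the generic member of $V$. Put $\mathbb T=(\C^\times)^2$.

Let $R\subset\mathbb T$ be an irreducible closed curve. A branch $b$ of $R$ at infinity has a nonzero vector $u_b\in M^*$, defined by $\ord_bx^m=\langle u_b,m\rangle$. Suppose that every branch tends to one of the $p_\alpha$. The vectors of the branches at $p_\alpha$ are positive multiples of $u_\alpha$; let their sum be $k_\alpha u_\alpha$. Weil reciprocity for $\lambda$ and $\mu$ gives $\prod z_\alpha^{k_\alpha}=\pm1$. Hence
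\begin{equation}\label{eq:weil}
\text{all the $k_\alpha$ are equal and positive.}
\end{equation}
In particular, for $f\in V$ each component of $\{f=0\}$ passes through every $p_\alpha$. The curve is smooth at these points, so it is reduced and irreducible.

\paragraph{Proof of (a).} The variety $\{(x,f)\in\mathbb T\times V: f(x)=0\}$ is isomorphic to $\mathbb T\times\C^{g-1}$, so its units are constant multiples of monomials. Take a function on the generic curve whose divisor is supported on the boundary. On this variety its divisor has only components that do not dominate $V$. All fibres are reduced and irreducible, so this is the divisor of a rational function on $V$. The given function is therefore a monomial times a function on $V$. \qed

\paragraph{Proof of (b).} Suppose that $p$ is not a boundary point. It defines a rational map $p\colon V\dashrightarrow\mathbb T$ with $f(p(f))=0$. Let $\mathcal C\to V^\circ$ be the family of smooth projective curves over a dense open subset of $V$.

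The pullback of $\omega$ to $\mathcal C$ is regular, and it restricts to zero on each section $p_\alpha$. To see this, take monomial coordinates $(\zeta,z)$ near $p_\alpha$ in which the boundary is $\zeta=0$. On $\mathcal C$ we have $z=z_\alpha+\zeta\eta$ with $\eta$ regular, and $\omega=\pm d\zeta\wedge d\eta/z$.

We now use Mumford's trace argument \cite{Mum}. Take a function with divisor $Np-\sum N_\alpha p_\alpha$, where $N>0$. After shrinking $V^\circ$, it defines a finite map $\mathcal C\to V^\circ\times\mathbb P^1$. The trace of $\omega$ is a regular two-form on $V^\circ\times\mathbb P^1$, so it is pulled back from $V^\circ$. Its restrictions at $0$ and $\infty$ agree, and so $Np^*\omega=\sum N_\alpha p_\alpha^*\omega=0$. Thus $p$ is not dominant. It is not constant either, since no point of $\mathbb T$ lies on all curves of $V$. Let the curve $R$ be the closure of its image.

The variety $\{(x,f)\in R\times V:f(x)=0\}$ is irreducible of dimension $g$, so the graph of $p$ is dense in it. Hence a general $f\in V$ has exactly one zero on $R$, and this zero is simple. For a branch $b$ at infinity let $o_b$ be the minimum of $\langle u_b,m\rangle$ over the interior lattice points $m$. For general $f$ we have $\ord_bf\le o_b$. The divisor of $f$ on the normalized completion of $R$ has degree zero, so
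\begin{equation}\label{eq:count}
1=e+\sum\nolimits_b(o_b-\ord_bf),\qquad e=-\sum\nolimits_bo_b .
\end{equation}
Since $\sum_bu_b=0$, any two distinct interior lattice points $m,m'$ satisfy
\begin{equation}\label{eq:e}
e\ge\sum\nolimits_b[\langle u_b,m-m'\rangle]_+=\deg\bigl(x^{m-m'}|_R\bigr).
\end{equation}

Suppose that $e\ge1$. Then \eqref{eq:count} gives $\ord_bf=o_b>\min_{m\in\Delta}\langle u_b,m\rangle$ for every $b$. So the leading terms of $f$ cancel along each branch, which means that each branch tends to one of the $p_\alpha$. Now \eqref{eq:weil}, \eqref{eq:e} and \eqref{eq:width} give $e\ge2$, contrary to \eqref{eq:count}.

Therefore $e=0$, and all the $x^{m-m'}$ are constant on $R$. So $\Delta$ is hyperelliptic and $R$ is a line $\lambda=\lambda_0$. The polynomial \eqref{eq:hyper} has a single zero on this line only if $f_+f_-$ vanishes at $\lambda_0$. In that case the other point over $\lambda_0$, which is $\iota p$, is a boundary point. \qed

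\begin{thebibliography}{99}
\footnotesize
\bibitem{BGM} M.~Bershtein, P.~Gavrylenko, A.~Marshakov, \emph{Cluster integrable systems, $q$-Painlev\'e equations and their quantization}, JHEP 02 (2018) 077.
\bibitem{BGM2} M.~Bershtein, P.~Gavrylenko, A.~Marshakov, \emph{Cluster Toda chains and Nekrasov functions}, Theor. Math. Phys. 198 (2019).
\bibitem{BGMS} M.~Bershtein, P.~Gavrylenko, A.~Marshakov, M.~Semenyakin, \emph{Cluster reductions, mutations, and $q$-Painlev\'e equations}, arXiv:2411.00325.
\bibitem{BCT} C.~Boutillier, D.~Cimasoni, B.~de~Tili\`ere, \emph{Minimal bipartite dimers and higher genus Harnack curves}, Probab. Math. Phys. 4 (2023), arXiv:2112.12622.
\bibitem{CS} S.~Cremonesi, J.~S\'a, \emph{Zig-zag deformations of toric quiver gauge theories. Part I}, JHEP (2024).
\bibitem{Fay} J.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.
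\bibitem{Fock} V.~Fock, \emph{Inverse spectral problem for GK integrable system}, arXiv:1503.00289.
\bibitem{FM} V.~Fock, A.~Marshakov, \emph{Loop groups, clusters, dimers and integrable systems}, arXiv:1401.1606.
\bibitem{FZ} S.~Fomin, A.~Zelevinsky, \emph{Cluster algebras IV: coefficients}, Compos. Math. 143 (2007).
\bibitem{GGK} T.~George, A.~Goncharov, R.~Kenyon, \emph{The inverse spectral map for dimers}, Math. Phys. Anal. Geom. 26 (2023), arXiv:2207.10146.
\bibitem{GI} T.~George, G.~Inchiostro, \emph{The cluster modular group of the dimer model}, Ann. Inst. Henri Poincar\'e D 11 (2024), arXiv:1909.12896.
\bibitem{GR} T.~George, S.~Ramassamy, \emph{Discrete dynamics in cluster integrable systems from geometric $R$-matrix transformations}, arXiv:2208.10306.
\bibitem{GK} A.~Goncharov, R.~Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), arXiv:1107.5588.
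\bibitem{GS} A.~Goncharov, L.~Shen, \emph{Donaldson--Thomas transformations of moduli spaces of $G$-local systems}, Adv. Math. 327 (2018).
\bibitem{GHK} M.~Gross, P.~Hacking, S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015), arXiv:1309.2573.
\bibitem{Gul} D.~Gulotta, \emph{Properly ordered dimers, $R$-charges, and an efficient inverse algorithm}, JHEP 10 (2008) 014, arXiv:0807.3012.
\bibitem{HN} A.~Higashitani, Y.~Nakajima, \emph{Deformations of dimer models}, SIGMA 18 (2022) 030, arXiv:1903.01636.
\bibitem{ILP} R.~Inoue, T.~Lam, P.~Pylyavskyy, \emph{On the cluster nature and quantization of geometric $R$-matrices}, Publ. RIMS 55 (2019).
\bibitem{IU} A.~Ishii, K.~Ueda, \emph{A note on consistency conditions on dimer models}, arXiv:1012.5449.
\bibitem{LS} K.~Lee, R.~Schiffler, \emph{Positivity for cluster algebras}, Ann. of Math. 182 (2015).
\bibitem{MOT} T.~Masuda, N.~Okubo, T.~Tsuda, \emph{Birational Weyl group actions and $q$-Painlev\'e equations via mutation combinatorics in cluster algebras}, arXiv:2303.06704.
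\bibitem{Milne} J.~Milne, \emph{Jacobian varieties}, in: Arithmetic geometry, Springer, 1986.
\bibitem{Miz1} Y.~Mizuno, \emph{$q$-Painlev\'e equations on cluster Poisson varieties via toric geometry}, arXiv:2008.11219.
\bibitem{Miz2} Y.~Mizuno, \emph{Cluster realization of $q$-Painlev\'e symmetries revisited}, arXiv:2612.17090.
\bibitem{Mum} D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).
\bibitem{OPS} S.~Oh, A.~Postnikov, D.~Speyer, \emph{Weak separation and plabic graphs}, Proc. London Math. Soc. 110 (2015).
\end{thebibliography}

\end{document}
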